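\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Harmonic functions and tangent cones at infinity]{Harmonic functions with polynomial growth and the uniqueness of tangent cones at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a complete manifold with nonnegative Ricci curvature has a unique tangent cone at infinity, as a metric measure space. We prove that it carries a nonconstant harmonic function with polynomial growth if and only if this cone is not a half-line, and we count such functions. This removes all the structural assumptions on the cone from an existence theorem of G. Xu. We then ask whether the uniqueness of the measure is needed. For two-dimensional metric cones it is not. For cones of every higher dimension it is, even when the sectional curvature is positive.
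\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$ be a complete noncompact manifold with $Rc\geq 0$. By the theorems of Yau \cite{Yau} and Cheng \cite{Cheng}, a harmonic function on $M$ that is positive or grows sublinearly is constant. To study faster growth, let $\rho$ be the distance from a fixed point $p$, and put
\[
\HH_d(M)=\{u\,|\ \Delta u=0,\ |u|\leq K(1+\rho)^d\text{ for some }K\},\qquad h_d(M)=\dim\HH_d(M).
\]
Colding and Minicozzi \cite{CM1} proved Yau's conjecture that $h_d(M)$ is finite. In fact, by \cite{CM2} and \cite{Li},
\begin{equation}\label{upper}
h_d(M)\leq C(n)d^{n-1}\qquad (d\geq 1).
\end{equation}

Lower bounds need further assumptions. For instance, Sormani \cite{So} showed that under linear volume growth $h_d(M)\equiv1$ unless $M$ splits. Ding \cite{Ding} obtained existence under maximal volume growth when the tangent cone at infinity is unique. Xu extended this to some collapsed manifolds.

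\begin{theorem}[{\cite[Theorem 1.7]{Xu}}]\label{thm Xu}
Assume that $Rc\geq0$ and that the tangent cone at infinity of $M$, with its renormalized limit measure, is unique. Assume also that it is a metric cone $C(X)$ with $\mathcal H^1(X)>0$, and that the measure is conic of power $\kappa\geq2$, that is, of the form $r^{\kappa-1}dr\otimes\nu_X$. Then $C(X)$ carries nonconstant homogeneous harmonic functions, and $h_d(M)\geq2$ whenever $d$ exceeds their least degree.
\end{theorem}

Under the same assumptions, Huang \cite{Hu1} bounded $h_d(M)$ from below by the eigenvalue counting function of $X$. In \cite{Hu2} he proved equality outside a discrete set of $d$ under maximal volume growth, and indicated the extension to conic measures under an upper volume bound. These results all rest on separation of variables. But a unique tangent cone need not be a metric cone, as the examples of Pan and Wei \cite{PW} show. In that generality it is not clear that the cone itself has any nonconstant harmonic function with polynomial growth.

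Our first theorem assumes uniqueness only. For a tangent cone $Y$, put
\[
\alpha_j=\inf\{d>0\,|\ h_d(Y)>j\}\in[0,\infty],\qquad j=0,1,2,\dots,
\]
and let $\DD(Y)$ be the set of the finite $\alpha_j$. In Theorem \ref{thm Xu} these are the degrees of the homogeneous harmonic functions.

\begin{theorem}\label{thm A}
Let $M^n$ be a complete noncompact manifold with $Rc\geq0$, whose tangent cone at infinity $Y$ is unique as a pointed metric measure space. Let $k$ be the rectifiable dimension of $Y$.
\begin{enumerate}
\item $M$ carries a nonconstant harmonic function with polynomial growth if and only if $Y$ is not a half-line.
\item $\DD(Y)$ is locally finite, and $h_d(M)=h_d(Y)$ for all positive $d\notin\DD(Y)$.
\item If $k\geq2$, then $\limsup_{d\to\infty}d^{1-k}h_d(M)>0$, and there is $c>0$ such that $h_d(M)\geq c\,(d/\log d)^{k-1}$ for all large $d$.
\end{enumerate}
\end{theorem}

The product of $\R^k$ and a flat torus shows that the exponent $k-1$ is optimal. The remaining hypothesis concerns both the metric and the measure. If the sectional curvature is nonnegative, the tangent cone is automatically unique as a metric space, and it is a metric cone. So one would like a positive answer to the following.

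\begin{question}\label{ques}
Suppose that $Rc\geq0$, and that the tangent cone at infinity is unique as a pointed metric space and is a metric cone other than a half-line. Is there a nonconstant harmonic function with polynomial growth?
\end{question}

We answer this for cones of every dimension. On a line the limit measure is unique by the splitting theorem, so Theorem \ref{thm A} applies. In dimension two the answer is still yes, and in all higher dimensions it is no.

\begin{theorem}\label{thm B}
Assume that $Rc\geq0$ and that the tangent cone at infinity of $M$ is unique as a pointed metric space. If it is the cone over a circle, or over an interval of length in $(0,\pi]$, then $M$ carries a nonconstant harmonic function with polynomial growth.
\end{theorem}

\begin{theorem}\label{thm C}
Let $k\geq3$ and $n\geq k+2$. There is a smooth complete convex hypersurface $M^n\subset\R^{n+1}$ with positive sectional curvature such that:
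\begin{enumerate}
\item its tangent cone at infinity is a convex cone of dimension $k$;
\item all its renormalized limit measures are conic of the same power $\kappa>2$;
\item every harmonic function with polynomial growth on $M$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
These manifolds satisfy every assumption of Theorem \ref{thm Xu} except the uniqueness of the measure. L. Ni conjectured that, in positive curvature, existence is equivalent to maximal volume growth, and Xu \cite{Xu} disproved the necessity. Theorem \ref{thm C} shows that the natural replacement, that the cone is not a half-line, is not sufficient. We do not decide the case $k=n-1\geq3$. We also do not know whether the logarithm in Theorem \ref{thm A} can be removed.
\end{remark}

To pass from $Y$ to $M$ we follow the scheme of \cite{Ding,Xu,Hu1,Hu2}, with a Three Circles Theorem that does not use orthogonality. The main difficulty in Theorem \ref{thm A} is on $Y$ itself. Dilations act on harmonic functions by compact operators which need not be self-adjoint, so they might have no nonconstant eigenfunction. We realize them by nonnegative kernels on the unit sphere, show that the traces are unbounded, and apply Lidskii's theorem. That theorem was used to find eigenvalues of operator pencils by Chanillo, Helffer and Laptev \cite{CHL}.

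For Theorem \ref{thm C} we fix a cone and vary the measure so that every gap between positive degrees closes somewhere. Small perturbations then carry the functional $u\mapsto u(p')-u(p)$ through the crossings to arbitrarily high degree. The idea of transferring a solution from mode to mode goes back to Pli\'s \cite{Pl}. Kalaj and Mitrovi\'c \cite{KM} recently used such transfers to obtain unbounded frequency under $Rc>0$ and maximal volume growth.

Section \ref{S2} collects background material, and Section \ref{S3} contains the Three Circles Theorem. Theorems \ref{thm A}, \ref{thm B} and \ref{thm C} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6} respectively.

\section{Background and notations}\label{S2}

Let $\XX$ be the class of pointed measured Gromov--Hausdorff limits of complete noncompact $n$-manifolds with $Rc\geq0$. On $Z\in\XX$ we write $\rho$ for the distance from the base point, $B(r)=\{\rho<r\}$, and $\nu$ for the measure, normalized by $\nu(B(1))=1$. The class $\XX$ is compact, and we fix a metric $\mathbf d$ inducing its topology. By $Z/r$ we mean $Z$ with distances divided by $r$ and the measure renormalized. As in \cite{Xu}, put
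\[
J_u(r)=\frac1{\nu(B(r))}\int_{B(r)}u^2\,d\nu .
\]
Harmonic functions on $Z$ are defined by the Cheeger energy, which is a quadratic form \cite{CC3}. We use the following known facts.

\smallskip
\textbf{(F1)} The splitting theorem \cite{CC}, the Laplacian comparison theorem \cite{Gi} and the Brunn--Minkowski inequality with exponent $1/n$ \cite{St} hold on $Z$. Harmonic functions satisfy the comparison principle, the Harnack inequality, the mean value inequality in $L^q$ for every $q>0$, and the interior Lipschitz estimate, with scale invariant constants independent of $Z$ \cite{BB,Ji}.

\smallskip
\textbf{(F2)} Let $Z_i\to Z$ in $\XX$. Locally uniformly bounded harmonic functions on $B(R)\subset Z_i$ subconverge locally uniformly to a harmonic function. Conversely, if $u$ is harmonic on $B(R)\subset Z$ and $r<R$, then along a subsequence $u$ is the locally uniform limit of harmonic functions on $B(r)\subset Z_i$ \cite[Section 4]{AH}.

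\smallskip
\textbf{(F3)} There is an integer $k$, the rectifiable dimension, such that the tangent cone at almost every point is $\R^k$, and sets of positive $\nu$-measure have positive $\mathcal H^k$-measure \cite{CC3,CN}. If $v:Z\to\R^k$ is Lipschitz, then at almost every $x$ all blow-ups of $v$ are linear maps with Gram matrix $(\la\nabla v_a,\nabla v_b\ra(x))$. For some $v$ this matrix is invertible on a set of positive measure \cite{Ch,CC3}. If $k=1$, then $Z$ is a line or a half-line \cite{KL}.

\smallskip
We call $Y\in\XX$ \textbf{self-similar} if $Y/r$ is isomorphic to $Y$ for all $r>0$. If $M/r\to Y$ as $r\to\infty$, then $Y$ is self-similar.

\begin{lemma}\label{lem dil}
A self-similar $Y$ has a continuous one-parameter group of homeomorphisms $\delta_t$ that fix the base point $o$, multiply distances by $e^t$, and multiply $\nu$ by constants.
\end{lemma}

\begin{proof}
Let $G$ be the group of bijections $\phi$ that fix $o$, multiply distances by a constant $e^{\tau(\phi)}$, and multiply $\nu$ by a constant. By the Arzel\`a--Ascoli theorem, $G$ is locally compact and $\tau:G\to\R$ is proper. It is onto, so $G/\ker\tau\cong\R$. One-parameter subgroups of a quotient of a locally compact group lift to the group \cite[\S4.15]{MZ}.
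\end{proof}

\section{A Three Circles Theorem near self-similar spaces}\label{S3}

In this section $Y$ is self-similar. Let $\mathcal A$ be the Hilbert space of square integrable harmonic functions on $B(1)\subset Y$, and let $Tu=u\circ\delta_{-1}$. By (F1), $T$ is compact and its powers are bounded.

Suppose that $d>0$ and that no complex eigenvalue of $T$ has modulus $e^{-d}$. Then $\mathcal A=E\oplus F$, where $E$ and $F$ are closed invariant subspaces, $\dim E<\infty$, and $S=e^dT$ satisfies
\begin{equation}\label{hyp}
\|(S|_E)^{-j}\|+\|(S|_F)^j\|\leq C\vartheta^j\qquad(j\geq0)
\end{equation}
for some $\vartheta<1$.

\begin{lemma}\label{lem spec}
Restriction to $B(1)$ is an isomorphism $\HH_d(Y)\to E$. Hence $\DD(Y)$ consists of the numbers $-\log|z|$, for $z$ a nonzero eigenvalue of $T$, and is locally finite.
\end{lemma}

\begin{proof}
For $u\in\HH_d(Y)$, the functions $u_j=e^{-jd}u\circ\delta_j$, $j\geq0$, are bounded in $\mathcal A$, and $Su_{j+1}=u_j$. By \eqref{hyp} their $F$-components vanish. So $u_j=(S|_E)^{-j}u_0$, and $u_0\in E$ determines $u$. Conversely, if $u_0\in E$, the functions $((T|_E)^{-j}u_0)\circ\delta_{-j}$ on $B(e^j)$ extend one another. Their union is in $\HH_d(Y)$ by \eqref{hyp} and the mean value inequality.
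\end{proof}

Fix a positive $d\notin\DD(Y)$ and write $N_u(r)=r^{-d}J_u(r)^{1/2}$.

\begin{theorem}\label{thm 3c}
There are $L>1$ and $\epsilon>0$ with the following property. If $Z\in\XX$, $\mathbf d(Z/r,Y)<\epsilon$, and $u$ is harmonic on $B(Lr)\subset Z$, then
\begin{equation}\label{3c}
4N_u(r)\leq N_u(r/L)+N_u(Lr).
\end{equation}
\end{theorem}

\begin{proof}
The projections onto $E$ and $F$ are bounded and commute with $S$. So \eqref{hyp} gives $\|S^lv\|\leq C\vartheta^l(\|S^{2l}v\|+\|v\|)$ for $v\in\mathcal A$. Choose $l$ with $C\vartheta^l\leq1/8$ and put $L=e^l$. Taking $v=u\circ\delta_l$, we get on $Y$
\begin{equation}\label{3cY}
8N_u(1)\leq N_u(1/L)+N_u(L).
\end{equation}
If no $\epsilon$ works, there are $Z_i\to Y$ and harmonic $u_i$ with $N_{u_i}(1)=1$ and $N_{u_i}(1/L)+N_{u_i}(L)<4$. By (F1) and (F2), a subsequence converges on $B(L)$ to a harmonic $u$ with $N_u(1)=1$ and $N_u(1/L)+N_u(L)\leq4$. This contradicts \eqref{3cY}.
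\end{proof}

We call $Z$ \textbf{tame} (for $Y$ and $d$) if $Z/r\to Y$ as $r\to\infty$ and $\mathbf d(Z/r,Y)<\epsilon$ for all $r\geq1$. Orthogonality below refers to $L^2(B(1))$. Part (3) of the next corollary is modeled on the large scale regularity theory of Avellaneda and Lin \cite{AL}.

\begin{cor}\label{cor tame}
Let $Z$ be tame.
\begin{enumerate}
\item $h_d(Z)=h_d(Y)$, and $J_u(Lr)\leq L^{2d}J_u(r)$ for $u\in\HH_d(Z)$ and $r\geq1$.
\item If tame spaces $Z_i$ converge to $Z$, then orthonormal bases of $\HH_d(Z_i)$ subconverge to an orthonormal basis of $\HH_d(Z)$.
\item There is $C$ such that, if $R$ is large, $u$ is harmonic on $B(R)$ and $|u|\leq1$, then some $v\in\HH_d(Z)$ satisfies
\[
J_{u-v}(r)\leq C(r/R)^{2d}\qquad(1\leq r\leq R).
\]
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{3c}, $N_u(L^jr)$ is a convex sequence in $j\geq0$ when $r\geq1$. For $u\in\HH_d(Z)$ it is bounded, hence nonincreasing. This gives the inequality in (1), and then $|u|\leq C(n,L,d)J_u(1)^{1/2}(1+\rho)^d$. So, along a convergent sequence of tame spaces, orthonormal families in $\HH_d$ subconverge to orthonormal families in $\HH_d$ of the limit. Applied to $Z/i\to Y$, this gives $h_d(Z)\leq h_d(Y)$.

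Write $a_j(u)=N_u(L^j)$. On $\HH_d(Y)$ we have $a_2\leq a_1$, so $a_1\leq a_0/3$ by \eqref{3c}. Approximate a basis of $\HH_d(Y)$ on $Z/L^i$ by (F2). For infinitely many $i$ we get a space $V_i$ of harmonic functions on $B(L^{i+1})\subset Z$, of dimension $h_d(Y)$, whose nonzero elements satisfy $a_{i+1}<a_i$. By convexity they satisfy $a_0>a_1>\dots>a_{i+1}$. Thus orthonormal bases of $V_i$ subconverge to an orthonormal family in $\HH_d(Z)$. This proves (1) and (2).

For (3), we claim that there is $j_0\geq1$ such that $a_0(w)\leq a_{j_0}(w)$ for all harmonic $w$ on $B(L^{j_0})$ orthogonal to $\HH_d(Z)$. Otherwise there are such functions $w_j$ with $a_j(w_j)<a_0(w_j)=1$. By convexity they subconverge to a unit vector of $\HH_d(Z)$ orthogonal to $\HH_d(Z)$, which is absurd.

Let $v$ be the orthogonal projection of $u$ to $\HH_d(Z)$, let $w=u-v$, and let $L^I\leq R<L^{I+1}$ with $I>j_0$. The claim and \eqref{3c} give $a_{I-1}(w)\leq a_I(w)/3$ and $a_j(w)\leq a_I(w)$ for $0\leq j\leq I$. Hence
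\[
a_I(v)\leq a_{I-1}(v)\leq a_{I-1}(u)+\tfrac13\big(a_I(u)+a_I(v)\big).
\]
So $a_I(v)\leq CR^{-d}$, and $a_j(w)\leq CR^{-d}$ for $0\leq j\leq I$. Volume doubling and (1) handle the remaining radii.
\end{proof}

\section{The existence of harmonic functions with polynomial growth}\label{S4}

In this section $Y$ is self-similar with rectifiable dimension $k\geq2$, and $\Sigma=\{\rho=1\}\subset Y$. The orbits of $\delta_t$ need not be rectifiable, so we first find many that are.

\begin{lemma}\label{lem good}
There are $\Lambda\geq1$, $c>0$ and $G\subset\Sigma$ such that:
\begin{enumerate}
\item $\dist(x,\delta_tx)\leq\Lambda|t|$ for $x\in G$ and $|t|\leq1$;
\item each $x\in G$ lies on a minimizing geodesic from $o$ of length $1+1/\Lambda$;
\item for $0<\eta<1$, $G$ contains at least $c\eta^{1-k}$ points at mutual distance at least $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3), take a compactly supported Lipschitz $v:Y\to\R^k$ whose Gram matrix is invertible on a set of positive measure. As $s\to0$, the maps $v\circ\delta_s$ converge uniformly to $v$, and their $W^{1,2}$-norms converge to that of $v$. So they converge in the Hilbert space $W^{1,2}$. Hence, for small $a>0$, the Lipschitz map
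\[
\bar v=\frac1a\int_0^av\circ\delta_s\,ds
\]
also has invertible Gram matrix on a set of positive measure. At almost every point $x$ of this set, all blow-ups of $\bar v$ are injective. So $\dist(x,y)\leq C_x|\bar v(x)-\bar v(y)|$ for $y$ near $x$. Since $|\bar v(\delta_tx)-\bar v(x)|\leq2a^{-1}|t|\sup|v|$, we get $\dist(x,\delta_tx)=O(|t|)$.

Next, almost every point is interior to a minimizing geodesic from $o$. Indeed, by the Brunn--Minkowski inequality, the points at fraction $\lambda<1$ along geodesics from $o$ to $\overline{B(R)}$ have measure at least $\lambda^n\nu(B(R))$.

Both properties are invariant under dilations. Let $G$ be the closed subset of $\Sigma$ defined by (1) and (2). For large $\Lambda$, the set $\hat G=\bigcup_{0\leq s\leq1}\delta_{-s}G$ therefore has positive measure, and so positive $k$-dimensional Hausdorff content. Let $x_1,\dots,x_N$ be a maximal $\eta$-separated subset of $G$. The balls of radius $(1+\Lambda)\eta$ about the points $\delta_{-j\eta}x_i$, $0\leq j\leq1/\eta$, cover $\hat G$. Thus $N\eta^{k-1}\geq c$.
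\end{proof}

For Lipschitz $f$, let $Pf$ be the harmonic function on $B(1)$ with $Pf-f\in W_0^{1,2}(B(1))$. By the comparison principle, $Pf(x)=\int_\Sigma f\,d\omega^x$ for probability measures $\omega^x$. Put $\omega=\omega^o$. By the Harnack inequality, $\omega^x\leq C\omega$ locally uniformly in $x\in B(1)$. So $Pf$ is defined and harmonic for all $f\in L^1(\omega)$. For $t>0$ put
\[
P_tf=(Pf)\circ\delta_{-t}\big|_\Sigma .
\]
This operator is positive and bounded from $L^1(\omega)$ to $L^\infty(\omega)$, so it has a bounded kernel $K_t\geq0$. Since $(Pf)\circ\delta_{-t}$ is harmonic on $B(e^t)$,
\begin{equation}\label{semi}
P(P_tf)=(Pf)\circ\delta_{-t},\qquad\text{and so}\qquad P_sP_t=P_{s+t}.
\end{equation}
Each $P_t$ is Hilbert--Schmidt on the complex space $L^2(\omega)$. Hence $P_{2t}=P_t^2$ is of trace class, and
\begin{equation}\label{trace}
\Tr P_{2t}=\iint K_t(x,y)K_t(y,x)\,d\omega(x)\,d\omega(y).
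\end{equation}

\begin{prop}\label{prop trace}
There is $c>0$ such that, for all small $t>0$,
\[
ct^{1-k}\leq\Tr P_t\leq\sum_{j\geq0}e^{-t\alpha_j}.
\]
\end{prop}

\begin{proof}
\emph{The upper bound.} Let $d>0$, and let $V$ be the sum of the generalized eigenspaces of $P_t$ for eigenvalues of modulus greater than $e^{-td}$. For $f\in V$, the functions $\big(P(P_t|_V)^{-j}f\big)\circ\delta_{-jt}$ on $B(e^{jt})$ extend one another by \eqref{semi}. They are bounded by $Ce^{jtd}$ on $B(e^{(j-1)t})$. So they define an element of $\HH_d(Y)\otimes\mathbb C$, and its restriction to $\Sigma$ is $f$. Thus $\dim V\leq h_d(Y)$.

List the eigenvalues $z_0,z_1,\dots$ by decreasing modulus, with algebraic multiplicity. They lie in the closed unit disc, because $P_t$ is a contraction of $L^\infty(\omega)$. It follows that $|z_j|\leq e^{-t\alpha_j}$. Lidskii's theorem \cite[Chapter 3]{Si} states that $\Tr P_t=\sum z_j$, which gives the bound.

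\emph{The lower bound.} Let $x\in G$, and let $\gamma$ be the unit speed geodesic of Lemma \ref{lem good}, so $\gamma(1)=x$. For small $t$ put
\[
s=4n\Lambda t,\qquad y=\delta_{-t}x,\qquad A=\Sigma\cap B(x,3s).
\]
We claim that, with $c=c(n,\Lambda)>0$,
\begin{equation}\label{hm}
\omega^y(A)\geq\tfrac12,\qquad \omega^{\delta_{-t}x'}\geq c\,\omega^y\quad\text{for all }x'\in A.
\end{equation}

The function $w=1-s^n\dist(\gamma(1+s),\cdot)^{-n}$ is nonnegative on $\overline{B(1)}$, and superharmonic by Laplacian comparison. It is at least $1/2$ on $\Sigma\setminus A$, and $w(y)\leq n\dist(x,y)/s\leq1/4$. Hence $\omega^y(\Sigma\setminus A)\leq2Pw(y)\leq2w(y)\leq1/2$.

Let $y'=\delta_{-t}x'$. Then $\dist(y',x)\leq4s$ and $\rho(y')\leq1-t/2$. Put $q_\pm=\gamma(1\pm Dt)$. If $D=D(n,\Lambda)$ is large, then
\[
\dist(y',q_+)+\dist(y',q_-)\leq2Dt+t/4.
\]
This follows from the splitting theorem and the compactness of $\XX$, after dividing distances by $t$. Since $\dist(y',q_+)\geq Dt+t/2$, we get $\dist(y',q_-)\leq Dt-t/4$. This holds in particular for $y'=y$. The Harnack inequality on $B(q_-,Dt)\subset B(1)$ completes the proof of \eqref{hm}.

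By \eqref{hm}, the set $A\times A$ contributes at least $c^2\omega^y(A)^2\geq c^2/4$ to \eqref{trace}. Lemma \ref{lem good} with $\eta=6s$ gives at least $c't^{1-k}$ disjoint sets $A$. The integrand is nonnegative, so the lower bound follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm A}}]
For positive $d\notin\DD(Y)$, the space $M/r$ is tame when $r$ is large. So (2) follows from Lemma \ref{lem spec} and Corollary \ref{cor tame}.

Let $k\geq2$. By (2) and Proposition \ref{prop trace},
\begin{equation}\label{abel}
t\int_0^\infty e^{-ts}h_s(M)\,ds=\sum_je^{-t\alpha_j}\geq ct^{1-k}
\end{equation}
for small $t$. This excludes $h_s(M)=o(s^{k-1})$. Now take $t=2nd^{-1}\log d$. By \eqref{upper}, the range $s\geq d$ contributes at most $Ce^{-td/2}t^{1-n}=o(1)$ to \eqref{abel}. The range $s\leq d$ contributes at most $h_d(M)$. This proves (3), and also (1) for $k\geq2$.

If $Y$ is a line, then $\nu$ is a multiple of Lebesgue measure, so $h_d(Y)=2$ for $d\geq1$. If $Y$ is a half-line, then $o$ is its endpoint by self-similarity. Its spheres are points, so $h_d(Y)\equiv1$ by the maximum principle. In both cases (1) follows from (2).
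\end{proof}

\section{Two-dimensional cones with varying measure}\label{S5}

Assume the hypotheses of Theorem \ref{thm B}. We use Borell's theorem \cite{Bo}: if a Radon measure with full support on a convex planar domain satisfies the Brunn--Minkowski inequality with exponent $1/N$, $N>2$, then it has a density $w$ with $w^{1/(N-2)}$ concave. Taking $N=n+1$, each limit measure has, on the flat interior of the cone, a positive density $w$ with $w^{1/(n-1)}$ locally concave.

On the cone over a circle, nonradial geodesics extend forever in both directions. So $w$ is constant, and Theorem \ref{thm A} applies. It remains to treat a convex sector $W\subset\R^2$.

Let $e$ be the unit vector on the bisector of $W$, let $\sigma=\dist(\cdot,\partial W)$, and normalize $w(e)=1$. By concavity, $w$ is nondecreasing in the direction $e$, and
\begin{equation}\label{wcomp}
w(y)\leq\big(1+|x-y|/\sigma(x)\big)^{n-1}w(x).
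\end{equation}
The one-dimensional Hardy inequality holds with any nonincreasing weight. Applying it on the lines parallel to $e$ gives
\begin{equation}\label{hardy}
\int_W\phi^2\sigma^{-2}w^{-1}\leq C\int_W|\nabla\phi|^2w^{-1}
\end{equation}
for compactly supported Lipschitz $\phi$ vanishing on $\partial W$.

Let $u$ be harmonic on $B(r)\subset(W,w\,dx)$. The field $w\nabla u$, extended by zero, is locally bounded and divergence free in the disc of radius $r$. So $w\nabla u=\nabla^\perp u^*$ for a unique locally Lipschitz $u^*$ vanishing outside $W$. In the interior of $B(r)$ we have $\dv(w^{-1}\nabla u^*)=0$. By \eqref{wcomp}, this equation has uniform Harnack and gradient estimates on the balls $B(x,\sigma(x)/2)$. If the measures $w_i\,dx$ and the harmonic functions $u_i$ converge, then the $u_i^*$ converge locally uniformly, because they are locally uniformly Lipschitz and their gradients converge weakly.

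Call $u$ \textbf{simple} on $B(r)$ if $u(0)=0$, $u\not\equiv0$, and $u^*$ does not change sign there. Then $u^*$ has no interior zero.

\begin{lemma}\label{lem simple}
\begin{enumerate}
\item For each $w$ there is a simple function on $B(4)$.
\item Any sequence $(w_i,u_i)$, with $u_i$ simple on $B(4)$ and $\sup_{B(2)}|u_i|=1$, subconverges to a pair of the same kind.
\item If $(w_i,u_i)\to(w,u)$ on $B(2)$, where the $u_i$ are harmonic, $u_i(0)=0$, and $u$ is simple, then $u_i$ is simple on $B(1/2)$ for large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a nonzero $\eta\geq0$ in $C_c^\infty(\operatorname{int}W\setminus\overline{B(4)})$. By \eqref{hardy} we can solve $-\dv(w^{-1}\nabla v)=\eta$ in the energy completion of $C_c^\infty(\operatorname{int}W)$, and $v>0$. Define $u$ in the interior of $B(4)$ by $w\nabla u=\nabla^\perp v$. It has finite energy. It belongs to $W^{1,2}_{loc}$ of the weighted sector, since the translates $u(\cdot+te)$ have locally bounded energy as $t\downarrow0$. Approximating $v$ by test functions shows that $\int w\nabla u\cdot\nabla\zeta=0$ for all Lipschitz $\zeta$ with compact support in $B(4)$. So $u$ is harmonic. The constant $u^*-v$ is zero by \eqref{hardy}, and $u-u(0)$ is simple.

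(2) Normalize instead by $u_i^*(e)=1$, and let $r<4$. Harnack chains, interior gradient estimates and \eqref{wcomp} bound $u_i^*$, then $|\nabla u_i|$, and then $|u_i-u_i(e)|$, by $C_r\sigma^{-C}$ on $B(r)$. The mean value inequality in $L^q$, with $q$ small, shows that the $u_i$ are locally uniformly bounded on $B(4)$. A limit satisfies $u^*\geq0$ and $u^*(e)=1$, so it is simple and nonzero on $B(2)$.

(3) We adapt the iteration of De Silva and Savin \cite{DS}. Assume $u^*\geq0$. Write $v=u_i^*$ and $v^-=\max(-v,0)$. Fix $z\in\partial W$ with $|z|\leq1/2$, and a small $\eta>0$. For $r\leq1/2$ and $A>0$, let $\mathcal S(r,A)$ be the statement
\[
v\geq A\ \text{ on }B(z,r)\cap\{\sigma\geq\eta r\},\qquad
\frac{w_i(z+re)}{r^2}\int_{B(z,r)}\frac{(v^-)^2}{w_i}\leq A^2 .
\]
We show that $\mathcal S(r,A)$ implies $\mathcal S(r/2,c_0A)$, where $c_0>0$ and $\eta$ depend only on $n$ and $W$.

In $B(z,r)$, the function $v^-$ is supported in $\{\sigma\leq\eta r\}$. For a cutoff $\zeta$, test the equation with $\zeta^2(v^--t)^+$, apply \eqref{hardy}, and let $t\downarrow0$. This gives
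\[
\int\zeta^2(v^-)^2w_i^{-1}\leq C\eta^2r^2\int|\nabla\zeta|^2(v^-)^2w_i^{-1}.
\]
Iterating over shells of width $C'\eta r$, we get
\begin{equation}\label{decay}
\frac{w_i(z+re)}{r^2}\int_{B(z,3r/4)}\frac{(v^-)^2}{w_i}\leq C\exp(-c/\eta)A^2 .
\end{equation}
By the interior mean value inequality and \eqref{wcomp}, $v\geq-\tau A$ on $B(z,5r/8)\cap\{\sigma\geq\eta r/4\}$, where $\tau^2=C\eta^{-2}\exp(-c/\eta)$. Each point of $B(z,r/2)\cap\{\sigma\geq\eta r/2\}$ is joined to $\{\sigma\geq\eta r\}$ by a Harnack chain of bounded length in that region. So $v+\tau A\geq2c_0A$ at such points, with $c_0$ independent of $\eta$. For small $\eta$, this and \eqref{decay} give $\mathcal S(r/2,c_0A)$.

Integration in the direction $e$ gives $|v|\leq Cw_i$ on $B(1)$. Hence $(v^-)^2/w_i\leq Cv^-\to0$ uniformly there. Since $u^*>0$ in the interior, $\mathcal S(1/2,A)$ holds for some $A>0$, all $z$ and all large $i$. Given an interior point $x\in B(1/2)$, take for $z$ a nearest point of $\partial W$. The iteration then gives $v(x)>0$.
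\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm B}}]
Let $\mathcal K$ be the space of isomorphism classes of pairs $(Z,u)$, where $Z\in\XX$ and $u$ is harmonic on $B(2)$, vanishes at the base point and satisfies $|u|\leq2$. It is compact and metrizable for the convergence in (F2). Let $\mathcal K_W$ be the closed subset where $Z$ is isometric to $W$ as a pointed space. Let $\mathcal P\subset\mathcal K_W$ consist of the restrictions of simple functions on $B(4)$ with $\sup_{B(2)}|u|=1$.

By Lemma \ref{lem simple}, $\mathcal P$ is compact and has a closed neighborhood $\mathcal N$ with two properties. The members of $\mathcal N\cap\mathcal K_W$ are simple on $B(1/2)$, and $\sup_{B(1/4)}|u|\geq c>0$ throughout $\mathcal N$. The map
\[
\mathcal R(Z,u)=\Big(Z/\tfrac18,\ u/\sup_{B(1/4)}|u|\Big)
\]
is continuous on $\mathcal N$ and sends $\mathcal N\cap\mathcal K_W$ into $\mathcal P$. By compactness there is $j_0$ such that, for $j\geq j_0$, $(M/8^j,u)\in\mathcal N$ implies $\mathcal R(M/8^j,u)\in\mathcal N$.

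By Lemma \ref{lem simple}(1) and (F2), there are pairs $(M/8^i,u_i)\in\mathcal N$ with $i$ arbitrarily large. Iterating $\mathcal R$, we get on $M$
\[
0<\sup_{B(2\cdot8^j)}|u_i|\leq\frac2c\sup_{B(2\cdot8^{j-1})}|u_i|\qquad(j_0\leq j\leq i).
\]
Normalize $u_i$ on $B(2\cdot8^{j_0})$ and pass to a limit. It is a nonzero harmonic function with polynomial growth that vanishes at $p$.
\end{proof}

\section{Positively curved counterexamples}\label{S6}

Fix $k\geq3$ and $m=n-k\geq2$, and put $\theta_0=7\pi/36$. For a positive function $q$ on $[-\theta_0,\theta_0]$ and $b>0$, write the Neumann eigenvalues of $\phi\mapsto-q^{-b}(q^b\phi')'$ as $\mu_l(\mu_l+b)$, with $0=\mu_0<\mu_1<\cdots$.

\begin{lemma}\label{lem SL}
There are $b\in(0,2)$ and smooth positive $q_0,q_1$ with $q_i''+q_i<0$, such that $\mu_1<2$ for $q_0$ and $\mu_1>4$ for $q_1$.
\end{lemma}

\begin{proof}
First let $b=2$. For $q=\cos\theta$, the odd function $\phi=\sin3\theta/\cos\theta$ solves the equation with eigenvalue $8$. At $\theta_0$ we have $\phi>0$ and $q^2\phi'=\cos4\theta_0+2\cos2\theta_0<0$. So its Rayleigh quotient is less than $8$, and $\mu_1<2$.

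For $q=\sin(\pi/5-|\theta|)$, the odd function $\phi=\sin5\theta/q$ solves the equation with eigenvalue $24$. For $\theta\geq0$ it equals $1+2\cos2t+2\cos4t$ with $t=\pi/5-\theta$. So $\psi=q^2\phi'$ is positive on the closed interval, and it solves $-(q^{-2}\psi')'=24q^{-2}\psi$. The same substitution turns a nonconstant Neumann eigenfunction into a Dirichlet eigenfunction. By Sturm comparison its eigenvalue exceeds $24$, so $\mu_1>4$.

Now mollify both functions $q$, subtract a small constant, and decrease $b$ slightly. The strict inequalities persist by the min-max principle.
\end{proof}

For $s\in[0,1]$ let $q_s=(1-s)q_0+sq_1$, with corresponding numbers $\mu_l(s)$. Write $x=(x',x_3,\dots,x_k)$, and let $\theta$ be the polar angle of $x'\in\R^2$. Put
\[
\Omega=\{|\theta|\leq\theta_0\}\times[0,\infty)^{k-2},\qquad
f_s(x)=\big(|x'|q_s(\theta)\big)^{b/m}(x_3\cdots x_k)^{b'},
\]
where $b'>0$ is so small that the degree $\beta=b/m+(k-2)b'$ is less than $1$.

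The function $|x'|q_s(\theta)$ is concave, and its Hessian degenerates only in the radial direction. A product of positive powers with total degree less than $1$ has negative definite Hessian. Hence so does $f_s$. Scaling $x',x_3,\dots,x_k$ separately gives the uniform bound
\begin{equation}\label{hess}
\operatorname{Hess}f_s\leq-cf_0\,\mathfrak g,\qquad \mathfrak g=\frac{|dx'|^2}{|x'|^2}+\sum_{i\geq3}\frac{dx_i^2}{x_i^2}.
\end{equation}

Choose $K$ with $2/K\leq f_s/f_0\leq K/2$ for all $s$. Let $\FF$ be the set of smooth concave $f$ on $\operatorname{int}\Omega$ with $1/K\leq f/f_0\leq K$. It is invariant under $f\mapsto f^R=R^{-\beta}f(R\,\cdot)$. Write $\Omega=\{\ell_1,\dots,\ell_k\geq0\}$ with independent linear forms $\ell_i$. For $f\in\FF$ define
\[
M_f=\Big\{(x,y)\in\operatorname{int}\Omega\times\R^{m+1}\,\Big|\ \sqrt{1+|y|^2}+\sum_i\frac1{\ell_i(x)}=f(x)\Big\},\qquad Y_f=(\Omega,f^mdx).
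\]
The base point of $Y_f$ is $0$.

\begin{lemma}\label{lem geom}
$M_f$ is a smooth complete convex hypersurface with positive sectional curvature. Suppose that $f_i\in\FF$, $R_i\to\infty$, and $f_i^{R_i}\to g\in\FF$ pointwise. Then, for base points with $|x|=o(R_i)$, we have $M_{f_i}/R_i\to Y_g$ through the maps $(x,y)\mapsto x/R_i$.
\end{lemma}

\begin{proof}
The left side of the defining equation minus the right side has positive definite Hessian. It is negative somewhere and tends to $+\infty$ as $x$ approaches a point of $\partial\Omega$. This proves the first assertion.

Write $M_{f_i}=\{|y|=F_i(x)\}$, where $F_i\leq Kf_0$ is concave on a convex domain. The rescaled domains exhaust $\operatorname{int}\Omega$, and $F_i^{R_i}\to g$. By concavity, the intrinsic distance between points over $x$ and $\tilde x$ lies between $|x-\tilde x|$ and $|x-\tilde x|+(2+\pi)\max_{[x,\tilde x]}F_i$. Since $\beta<1$, the metric spaces converge. The rescaled volume projects to a multiple of
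\[
(F_i^{R_i})^m\big(1+R_i^{2\beta-2}|\nabla F_i^{R_i}|^2\big)^{1/2}dx .
\]
By concavity, $\nabla F_i^{R_i}$ is bounded in $L^1$ on bounded sets. So the measures converge too.
\end{proof}

In particular $Y_g\in\XX$ for all $g\in\FF$. The space $Y_s=Y_{f_s}$ is the cone over $X=\Omega\cap\mathbb S^{k-1}$, with a conic measure of power $\kappa=k+m\beta>2$. Its harmonic functions expand in the homogeneous ones $r^\alpha\varphi$, where $-\Delta_X\varphi=\alpha(\alpha+\kappa-2)\varphi$ for the weighted Laplacian of $X$.

Let $\EE$ be the set of pairs $(s,\Phi)$, where $\Phi$ is a nonconstant homogeneous harmonic function on $Y_s$ with $J_\Phi(1)=1$, taken up to sign. We give it the topology of locally uniform convergence.

\begin{lemma}\label{lem conn}
$\EE$ is connected.
\end{lemma}

\begin{proof}
We first show that the degrees on $Y_s$ are exactly the numbers $\mu_l(s)+2j$ with $l,j\geq0$. Let $\phi_l(\theta)$ be the $l$-th Neumann eigenfunction. Let $V_{l,j}$ consist of the functions
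\[
|x'|^{\mu_l}\phi_l(\theta)\,Q(|x'|^2,x_3^2,\dots,x_k^2),
\]
where $Q$ is a homogeneous polynomial of degree $j$. The Laplacian of $Y_s$ maps $V_{l,j}$ to $V_{l,j-1}$, with $V_{l,-1}=0$. The restrictions of these spaces to $X$ are therefore $\Delta_X$-invariant. They increase strictly with $j$, because $k\geq3$. On the $j$-th quotient, $-\Delta_X$ acts as $\alpha(\alpha+\kappa-2)$ with $\alpha=\mu_l+2j$. Together they span a dense subspace of $L^2(X)$, by the Stone--Weierstrass theorem. This proves the assertion.

Let $\Gamma\subset[0,1]\times\R$ be the union of the graphs of $\mu_l(s)+2j$ for $(l,j)\neq(0,0)$. By Lemma \ref{lem SL}, for each $i\geq1$ the graph of $\mu_1+2(i-1)$ crosses both lines $\alpha=2i$ and $\alpha=2i+2$. So the graphs with $l\leq1$ form a connected set. Any other graph lies above $4$ at $s=1$. It either meets one of these lines, or stays between two consecutive ones and meets a graph with $l=1$. Thus $\Gamma$ is connected.

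The map $\EE\to\Gamma$, $(s,\Phi)\mapsto(s,\deg\Phi)$, is continuous, onto, and proper by (F2). Its fibers are projective spaces. Hence $\EE$ is connected.
\end{proof}

For $Z=M_f/R$ or $Y_f/R$, and a function $\Phi$ on $\Omega$, let $\la u,\Phi\ra_Z$ be the average of $u\,\Phi(x/R)$ over the unit ball of $Z$. We abbreviate $\la\cdot,\cdot\ra_{Y_s}$ to $\la\cdot,\cdot\ra_s$.

Fix $(s,\Phi)\in\EE$ and a positive $d\notin\DD(Y_s)$. For $s''$ near $s$, choose an orthonormal basis $\Psi_0=1,\Psi_1(s''),\dots,\Psi_N(s'')$ of $\HH_d(Y_{s''})$ that depends continuously on $s''$ in $W^{1,2}_{loc}$. This is possible because $f_{s''}/f_s$ varies continuously in the uniform norm, and $d$ lies in a spectral gap. Let $\chi(|x|)$ be a smooth cutoff, equal to $0$ for $|x|\leq3$ and $1$ for $|x|\geq4$. For $a\in\R^N$ consider
\begin{equation}\label{g}
g=(1-\chi)f_{s'}+\chi f_{s''}+\sum_{i=1}^Na_i\zeta_i,\qquad \zeta_i\in C_c^\infty\big(\operatorname{int}\Omega\cap\{3<|x|<4\}\big).
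\end{equation}
The derivatives of $\chi(f_{s''}-f_{s'})$ up to order two have $\mathfrak g$-norm at most $C|s'-s''|f_0$. So, by \eqref{hess}, $g\in\FF$ when $(s',s'',a)$ is near $(s,s,0)$. Also $g/f_s\to1$ uniformly as $(s',s'',a)\to(s,s,0)$.

Let $\mathcal D$ be the completion of the compactly supported Lipschitz functions on $\Omega$ in the norm $\|z\|^2=\int|\nabla z|^2f_0^m$. Since $\kappa>2$, we have $\int z^2|x|^{-2}f_0^m\leq C\|z\|^2$. For $\Psi\in\HH_d(Y_{s''})$, let $z\in\mathcal D$ solve
\begin{equation}\label{LM}
\int g^m\nabla z\cdot\nabla\eta=-\int(g^m-f_{s''}^m)\nabla\Psi\cdot\nabla\eta\qquad(\eta\in\mathcal D).
\end{equation}
Then $U_\Psi=\Psi+z$ is harmonic on $Y_g$, and
\begin{equation}\label{small}
J_{U_\Psi-\Psi}(R)\leq CR^{2-\kappa}J_\Psi(1)\qquad(R\geq1).
\end{equation}
So $\Psi\mapsto U_\Psi$ maps $\HH_d(Y_{s''})$ injectively to $\HH_d(Y_g)$. It is onto by Corollary \ref{cor tame}, applied to a rescaling of $Y_g$. For $(s',\Phi')\in\EE$ near $(s,\Phi)$, put
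\[
\Theta(s',\Phi',s'',a)=\big(\la U_{\Psi_j(s'')},\Phi'\ra_{Y_g}\big)_{j=1}^N .
\]
By \eqref{LM}, $\Theta$ is continuous, and smooth in $a$.

\begin{lemma}\label{lem control}
The $\zeta_i$ can be chosen so that $\partial_a\Theta(s,\Phi,s,0)$ is invertible.
\end{lemma}

\begin{proof}
Write $\Phi=r^\alpha\varphi$. Let $V\in\mathcal D$ solve $\int f_s^m\nabla V\cdot\nabla\eta=\la\eta,\Phi\ra_s$ for all $\eta\in\mathcal D$. By separation of variables, $V=cr^{2-\kappa-\alpha}\varphi$ for $r>1$, with $c>0$. Differentiating \eqref{LM} gives
\[
\partial_{a_i}\Theta_j=-m\int\zeta_if_s^{m-1}\nabla\Psi_j\cdot\nabla V .
\]
So it suffices to show that the functions $\nabla\Psi_j\cdot\nabla V$, $j\geq1$, are linearly independent on $\{3<r<4\}$.

Suppose they are not. Separating powers of $r$, we find a nonzero harmonic function $r^\gamma\psi$ with $\gamma>0$ such that, on $X$,
\[
\nabla\psi\cdot\nabla\varphi=\gamma(\alpha+\kappa-2)\psi\varphi .
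\]
Test the equation of $\varphi$ with $\psi^{2l}\varphi$. With respect to the weighted measure,
\[
\alpha(\alpha+\kappa-2)\int_X\psi^{2l}\varphi^2\geq2l\gamma(\alpha+\kappa-2)\int_X\psi^{2l}\varphi^2 .
\]
For large $l$ this forces $\psi\varphi\equiv0$, contrary to unique continuation in the interior of $X$.
\end{proof}

We will use this through Brouwer's theorem. If a $C^1$ map has a nondegenerate zero at $0$, then on any small closed ball about $0$, every continuous map sufficiently close to it has a zero.

For a linear functional $\lambda$, let $\|\lambda\|_Z$ be the supremum of $|\lambda(u)|$ over harmonic $u$ on $B(2)\subset Z$ with $|u|\leq1$.

\begin{lemma}\label{lem func}
Let $Z$ be $M_f$ or $Y_f$, where $f=f_s$ for large $|x|$. Let $\xi$ be integration against a compactly supported signed measure on $Z$. Let $d\notin\DD(Y_s)$ be positive, $\Phi\in\HH_d(Y_s)$, $R_i\to\infty$ and $c_i=o(R_i^d)$. Put $\lambda_i=c_i\xi-\la\cdot,\Phi\ra_{Z/R_i}$. If $\lambda_i\to0$ uniformly on $\{v\in\HH_d(Z)\,|\ J_v(R_i)\leq1\}$, then $\|\lambda_i\|_{Z/R_i}\to0$.
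\end{lemma}

\begin{proof}
Let $u_i$ be harmonic on $B(2R_i)$ with $|u_i|\leq1$. A rescaling of $Z$ is tame, so we can write $u_i=v_i+w_i$ as in Corollary \ref{cor tame}(3). Then $J_{v_i}(R_i)\leq C$, so $\lambda_i(v_i)\to0$. Also $c_i\xi(w_i)=O(c_iR_i^{-d})\to0$. Any limit $w$ of the $w_i$ on $Z/R_i$ satisfies $J_w(r)\leq Cr^{2d}$ for $r\leq1$. Its expansion thus contains only degrees greater than $d$, and $\la w,\Phi\ra_s=0$. Hence $\lambda_i(u_i)\to0$.
\end{proof}

Let $f_*\in\FF$ agree with one of the $f_s$ for $|x|\geq R_*/2$, and let $\tau>0$. We call $f\in\FF$ an \textbf{extension} of $(f_*,R_*,\tau)$ if:
\begin{itemize}
\item $f=f_*$ for $|x|\leq R_*$, and $f$ agrees with some $f_s$ for large $|x|$;
\item on each annulus $\{R\leq|x|\leq2R\}$ with $R\geq R_*/2$, we have $|f/f_s-1|\leq\tau$ for some $s$.
\end{itemize}

\begin{prop}\label{prop kill}
Let $p,p'\in M_{f_*}\cap\{|x|<R_*\}$ and $d_*>0$. There is an extension $f$ such that $u(p')=u(p)$ for all $u\in\HH_{d_*}(M_f)$.
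\end{prop}

\begin{proof}
Take $p$ as base point and put $\xi(u)=u(p')-u(p)$. We may assume that $f_*$ itself does not work. Call $(s,\Phi)\in\EE$ \emph{attained} if there are extensions $f_i$, radii $R_i\to\infty$ and constants $c_i\neq0$, such that $f_i=f_s$ outside a ball of radius $o(R_i)$ and
\begin{equation}\label{att}
\|c_i\xi-\la\cdot,\Phi\ra_{Z_i}\|_{Z_i}\to0,\qquad Z_i=M_{f_i}/R_i .
\end{equation}

\emph{Step 1: some pair is attained.} Let $Z=M_{f_*}$, with tangent cone $Y_s$. By Corollary \ref{cor tame}, $\HH_d(Z)$ is locally constant in $d$ outside $\DD(Y_s)$, and it consists of constants for $d<1$. So there are $0<d_-<\alpha<d$ with $[d_-,d]\cap\DD(Y_s)=\{\alpha\}$, such that $\xi$ vanishes on $\HH_{d_-}(Z)$ but not on $\HH_d(Z)$.

Give $\HH_d(Z)$ the inner product with squared norm $J_u(R)$. Choose $c_R>0$ so that $c_R\xi$ is represented by a unit vector $\Phi_R$. Testing on a fixed function gives $c_R=O(R^{d'})$ for each $d'>\alpha$, so $c_R=o(R^d)$. The vector $\Phi_R$ is orthogonal to $\HH_{d_-}(Z)$. By Corollary \ref{cor tame}(2), along some $R_i\to\infty$ it converges to a unit vector $\Phi\in\HH_d(Y_s)$ orthogonal to $\HH_{d_-}(Y_s)$. So $\Phi$ is homogeneous of degree $\alpha$, and Lemma \ref{lem func} gives \eqref{att}.

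\emph{Step 2: every pair is attained.} Fix $(s,\Phi)\in\EE$. By Lemma \ref{lem conn}, it suffices to prove the following for $(s',\Phi')$ and $(s'',\Phi'')$ near $(s,\Phi)$: if the first is attained, so is the second.

Take $d>\deg\Phi$ outside $\DD(Y_s)$, and write $\alpha''=\deg\Phi''<d$. On a fixed small ball, the map
\[
a\mapsto\Theta(s',\Phi',s'',a)-\big(\la\Psi_j(s''),\Phi''\ra_{s''}\big)_{j=1}^N
\]
is uniformly close to $\Theta(s,\Phi,s,a)-\Theta(s,\Phi,s,0)$. By Lemma \ref{lem control} it has a zero. We get $g$ as in \eqref{g}, with $|g/f_s-1|\leq\tau$, such that
\[
\la U_\Psi,\Phi'\ra_{Y_g}=\la\Psi,\Phi''\ra_{s''}\qquad\text{for all }\Psi\in\HH_d(Y_{s''}).
\]
For $\Psi=1$ this holds because both sides vanish. Multiplied by $R^{\alpha''}$, the right side becomes $\la\Psi(R\,\cdot),\Phi''\ra_{s''}$. So \eqref{small} and Lemma \ref{lem func} give
\begin{equation}\label{model}
\varepsilon(R):=\big\|R^{\alpha''}\la\cdot,\Phi'\ra_{Y_g}-\la\cdot,\Phi''\ra_{Y_g/R}\big\|_{Y_g/R}\to0\qquad(R\to\infty).
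\end{equation}

Let $(f_i,R_i,c_i)$ attain $(s',\Phi')$. For large $i$ define
\begin{equation}\label{glue}
\tilde f_i=f_i\ \text{ on }\{|x|\leq3R_i\},\qquad \tilde f_i=R_i^\beta g(\cdot/R_i)\ \text{ on }\{|x|\geq R_i\}.
\end{equation}
Both formulas give $f_{s'}$ on the overlap, so $\tilde f_i$ is an extension. The spaces $\tilde Z_i=M_{\tilde f_i}/R_i$ converge to $Y_g$, and they have the same ball $B(2)$ as $Z_i$. By \eqref{att} and (F2), for each fixed $R\geq1$,
\[
\limsup_{i\to\infty}\big\|R^{\alpha''}c_i\xi-\la\cdot,\Phi''\ra_{\tilde Z_i/R}\big\|_{\tilde Z_i/R}\leq\varepsilon(R).
\]
By \eqref{model}, a diagonal sequence attains $(s'',\Phi'')$.

\emph{Step 3: exact vanishing.} Take $d\geq d_*$ outside $\DD(Y_0)$, and now take $(0,\Phi)\in\EE$ with $\deg\Phi>d$. Let $(f_i,R_i,c_i)$ attain it. Let $g_a$ be given by \eqref{g} with $s=s'=s''=0$, and let $Z_{i,a}$ be the rescaled manifold obtained from $g_a$ by \eqref{glue}.

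By Lemma \ref{lem geom}, $Z_{i,a}/r\to Y_0$ as $i\to\infty$ and $a\to0$, uniformly in $r\geq1$. So, for $a$ in a small closed ball and $i$ large, the spaces $Z=Z_{i,a}$ and $Z=Y_{g_a}$ are tame. By Corollary \ref{cor tame}(2) we may also assume that the functionals $\la\cdot,\Psi_j\ra_Z$, $0\leq j\leq N$, form a basis of the dual of $\HH_d(Z)$. Let $u_j^Z$ be the dual basis, and put
\[
G_i(a)=\big(c_i\xi(u_j^{Z_{i,a}})\big)_{j=1}^N,\qquad G(a)=\big(\la u_j^{Y_{g_a}},\Phi\ra_{Y_{g_a}}\big)_{j=1}^N .
\]
By Corollary \ref{cor tame}(2), each $G_i$ is continuous. Together with \eqref{att}, it also gives $G_i(a_i)\to G(a)$ whenever $a_i\to a$. So $G_i\to G$ uniformly.

Expanding $U_{\Psi_j}$ in the dual basis gives $\Theta(0,\Phi,0,a)=A(a)G(a)$, where $A(a)=(\la U_{\Psi_j},\Psi_l\ra_{Y_{g_a}})_{j,l\geq1}$ is smooth and $A(0)$ is the identity. Since $\deg\Phi>d$, we have $G(0)=0$. This zero is nondegenerate by Lemma \ref{lem control}. Hence $G_i(a)=0$ for some $a$ when $i$ is large. For $Z=Z_{i,a}$, the functional $\xi$ then vanishes on $1,u_1^Z,\dots,u_N^Z$, and these span $\HH_d(Z)$.
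\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm C}}]
Start with $f^{(0)}=f_0$, a point $p\in M_{f_0}$, and $R_0$ such that $B(1)\subset\{|x|<R_0\}$. Let $(p_j)$ list a countable dense subset of $B(1)$, each point occurring infinitely often.

Given $f^{(j-1)}$ and $R_{j-1}$, apply Proposition \ref{prop kill} with $\tau=1/j$. We get an extension $f^{(j)}$ such that $u(p_j)=u(p)$ on $\HH_j(M_{f^{(j)}})$. By compactness there is $r_j>1$ such that
\begin{equation}\label{final}
\Delta u=0\ \text{ and }\ |u|\leq(1+\rho)^j\ \text{ on }B(r_j)\quad\Longrightarrow\quad|u(p_j)-u(p)|\leq1/j .
\end{equation}
Choose $R_j>2R_{j-1}$ so that $B(r_j+1)\subset\{|x|<R_j\}$ and $f^{(j)}$ agrees with some $f_s$ for $|x|\geq R_j/2$. Later steps then preserve \eqref{final}.

The $f^{(j)}$ stabilize to some $f\in\FF$, and we put $M=M_f$. By concavity, the functions $f^R$ subconverge along any sequence $R\to\infty$. Since $\tau\to0$, each limit agrees with some $f_s$ on every annulus $\{r\leq|x|\leq2r\}$. By homogeneity it is a single $f_s$. Lemma \ref{lem geom} now gives (1), (2) and the positivity of the curvature.

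Let $u\in\HH_d(M)$, scaled so that $|u|\leq(1+\rho)^d$. Then \eqref{final} applies for all $j\geq d$, so $u=u(p)$ on a dense subset of $B(1)$. By unique continuation, $u$ is constant.
\end{proof}

\end{document}
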